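\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proofstep}[2]{\textbf{Step #1. #2.}\enspace}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title[Squeezing gaps and strict pseudoconvexity]
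{Normal Gaps for the Squeezing Function and the Invariance of Strict Pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a boundary point of a bounded domain in $\C^n$, $n\ge2$, with
$C^{2,\alpha}$ boundary. We prove that $p$ is strictly pseudoconvex if the
lower limit of the squeezing function along the inward normal exceeds
$1-\gamma_n\alpha$, where $\gamma_n>0$ depends only on $n$. The domain need
not be pseudoconvex, and the linear order in $\alpha$ is optimal. If the
boundary is only $C^2$ near $p$, a Dini condition on the squeezing defect
gives the same conclusion, and this condition is also sharp. Both results come
from a matrix Riccati equation for the Bergman metric along the normal, whose
error is linear in the defect. We then show that a bounded $C^2$ domain
biholomorphic to a bounded $C^2$ strictly pseudoconvex domain is strictly
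pseudoconvex. This answers questions of Forn\ae ss--Wold and Zimmer.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Let $\BB$ be the unit ball of $\C^n$. The squeezing function of a bounded
domain $\Om\subset\C^n$, defined by Deng, Guan and Zhang \cite{DGZ1}, is
\[
 s_\Om(z)=\sup\{r:\ r\BB\subset f(\Om),\ f:\Om\hookrightarrow\BB
 \text{ holomorphic},\ f(z)=0\}.
\]
This biholomorphic invariant has boundary limit one on bounded $C^2$ strictly
pseudoconvex domains \cite{DFW,DGZ2}. Qin \cite[Theorem~1.1]{Qin} recently
proved a converse: if $\Om$ is pseudoconvex, $\partial\Om$ is $C^{2,\alpha}$
near $p$, and $s_\Om\to1$ along the inward normal at $p$, then $p$ is strictly
pseudoconvex.

Two questions remain. The first is whether the limit can be replaced by a
uniform lower bound, as Zimmer \cite[Theorem~1.7]{Zim} showed for convex
domains. The second is what can be said for $C^2$ boundaries, where the limit
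alone is not enough \cite[Theorem~1.1]{FW}. In particular, \cite{Qin} leaves
the following problem open, even for $D=\BB$.

\begin{problem}[Forn\ae ss--Wold {\cite[Problem~4.5]{FW}} for the ball;
Zimmer {\cite[Section~1.1]{Zim}}]
Let $\Om$ and $D$ be biholomorphic bounded domains with $C^2$ boundary. If $D$
is strictly pseudoconvex, must $\Om$ be strictly pseudoconvex?
\end{problem}

We treat both questions. At a $C^2$ boundary point $p$ with inward unit normal
$N$, write
\[
 q_t=p+tN,\qquad \eps(t)=1-s_\Om(q_t).
\]
We call $\eps$ the \emph{squeezing defect}. A \emph{boundary curve} through
$p$ is a nonconstant holomorphic germ $(\C,0)\to(\C^n,p)$ with values in
$\partial\Om$.

\begin{thm}\label{thm:main}
For each $n\ge2$ there is $\gamma_n>0$ with the following property. Let
$\Om\Subset\C^n$ be a domain whose boundary is $C^2$ near $p\in\partial\Om$,
and let $0<\alpha\le1$. Then $p$ is strictly pseudoconvex in each of these
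cases.
\begin{enumerate}
\item The boundary is $C^{2,\alpha}$ near $p$, and $\eps(t)\to0$ as
$t\downarrow0$.
\item The boundary is $C^{2,\alpha}$ near $p$,
\[
 \limsup_{t\downarrow0}\eps(t)<\gamma_n\alpha,
\]
and either the whole boundary is $C^2$ or no boundary curve passes through $p$.
\item $\displaystyle\int_0^{t_0}\eps(t)\,\frac{dt}t<\infty$ for some small
$t_0>0$.
\end{enumerate}
\end{thm}

Part (i) is Qin's theorem without the pseudoconvexity assumption. Part (ii)
extends Zimmer's gap theorem from convex domains to all domains.

\begin{cor}\label{cor:gap}
Let $\Om\Subset\C^n$, $n\ge2$, be a domain with $C^{2,\alpha}$ boundary. If
$\liminf_{z\to\partial\Om}s_\Om(z)>1-\gamma_n\alpha$, then $\Om$ is strictly
pseudoconvex.
\end{cor}

The hypotheses are sharp in three respects (Section~\ref{subsec:examples}).
The gap in (ii) cannot exceed $\alpha/10$. If the final alternative in (ii) is
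omitted, no positive gap works, even for pseudoconvex domains that are
real-analytic near $p$. In (iii), no regular majorant of $\eps$ with a
divergent Dini integral is sufficient. We do not determine the best value of
$\gamma_n$, or whether it can be chosen independently of $n$.

All three parts follow from one estimate for the Kobayashi metric
$\kappa_\Om$.

\begin{thm}\label{thm:growth}
For each $n\ge2$ there are $\eps_n,\Lambda_n>0$ with the following property.
Let $\Om\Subset\C^n$ be a domain whose boundary is $C^2$ near $p$, and suppose
$\limsup_{t\downarrow0}\eps(t)<\eps_n$. Assume that $\eps(t)\to0$, or that the
whole boundary is $C^2$, or that no boundary curve passes through $p$. Then
there are $c,t_0>0$ such that
\begin{equation}\label{eq:growth}
 \kappa_\Om(q_t;v)\ge\frac{c|v|}{\sqrt t}
 \exp\Bigl(-\Lambda_n\int_t^{t_0}\eps(u)\,\frac{du}u\Bigr)
 \qquad(0<t<t_0,\ v\in\C^n).
\end{equation}
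\end{thm}

A biholomorphic image of the ball has $\eps\equiv0$, so
Theorem~\ref{thm:main}(iii) solves the problem of Forn\ae ss and Wold. For a
general $C^2$ strictly pseudoconvex domain no Dini bound is available, and a
further argument is needed.

\begin{thm}\label{thm:invariance}
Let $D\Subset\C^n$, $n\ge2$, be strictly pseudoconvex with $C^2$ boundary, and
let $\Om\Subset\C^n$ be biholomorphic to $D$. Every point near which
$\partial\Om$ is $C^2$ is strictly pseudoconvex. In particular, strict
pseudoconvexity is a biholomorphic invariant of bounded $C^2$ domains.
\end{thm}

\subsection{Related results}

The closest results are those of Qin \cite{Qin} and Zimmer \cite{Zgap,Zim}.
Zimmer's gap theorems concern convex domains with $C^\infty$ and
$C^{2,\alpha}$ boundary. They assume a bound outside a compact set and do not
specify how the gap depends on $\alpha$. Converses under finite-type
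assumptions were proved by Joo and Kim \cite{JK} in $\C^2$ and by Nikolov
\cite{Nik18} at $h$-extendible points; see Liu, Pu and Wang \cite{LPW} for
other invariants. Nikolov needs only one nontangential sequence, so his
theorem is not contained in ours. In the opposite direction, Nikolov and
Trybu\l a \cite{NT} bound the defect by a power of $t$ on $C^{2,\alpha}$
strictly pseudoconvex domains.

Bell \cite{Bell} proved the invariance of strict pseudoconvexity for
$C^\infty$ domains. For $C^{2,\alpha}$ targets it is due to Pinchuk (see
\cite[Section~1.1]{Qin}) and Zimmer \cite[Theorem~1.1]{Zim} in the convex
case, and to Qin \cite[Corollary~6.10]{Qin} in the bounded case. It fails for
$C^1$ images of the ball \cite[Section~4]{FW} and for unbounded real-analytic
images \cite[Proposition~6.12]{Qin}.

\subsection{Proof strategy and organization}

From \cite{Qin} we take the plan of first excluding boundary curves and then
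studying normal translations in ball charts. From \cite{Zim} we take the idea
that the exponent $\frac12$ in \eqref{eq:growth} is a Lyapunov exponent of the
ball. Both papers determine exponents by passing to a limit. We work instead
at each finite scale and keep track of the error.

Section~\ref{sec:prelim} collects elementary estimates, and
Section~\ref{sec:curves} excludes boundary curves. In
Section~\ref{sec:riccati} we show that translation in the direction $iN$
almost preserves the Bergman kernel. The curvature formula then becomes an
ordinary differential equation along the normal. Section~\ref{sec:growth}
bounds its relative error by a multiple of $\eps(t)$ plus a power of $t$, and
integrates the equation to prove Theorems~\ref{thm:growth} and~\ref{thm:main}.
Section~\ref{sec:applications} proves Theorem~\ref{thm:invariance} by showing
that the normal translations of $\Om$ and $D$ almost commute. It ends with the
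examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $\Om\Subset\C^n$ is a domain with $C^2$ boundary near $p$, and
$\rho$ is a $C^2$ defining function there with $\partial\rho_p(N)=-1$. When
the whole boundary is $C^2$, we take $\rho$ to be global. We write $\DD$ for
the unit disc, $\HH=\{\Rea s>0\}$, and $\BB(z,\sigma)=z+\sigma\BB$. The
Kobayashi distance $k_\Om$ is normalized by
$k_\DD(0,x)=\operatorname{arctanh}x$. The constants $c_n,C_n>0$, and those in
$O_n(\cdot)$, depend only on $n$. Other constants may depend on $\Om$ and $p$
unless stated otherwise.

The Bergman kernel is $K_\Om(z,z')$, and $K_\Om(z)=K_\Om(z,z)$; we often omit
the subscript $\Om$. If $U\subset U'$, then $K_U-K_{U'}$ is a positive
semidefinite kernel on $U$, because restriction decreases $L^2$ norms. Hence
\begin{equation}\label{eq:CS}
 |K_U(z,z')-K_{U'}(z,z')|^2\le
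 \bigl(K_U(z)-K_{U'}(z)\bigr)\bigl(K_U(z')-K_{U'}(z')\bigr).
\end{equation}
Let $g$ be the K\"ahler metric with potential $(n+1)^{-1}\log K_\Om$, and let
$\nabla$ and $R$ be its connection and curvature. On the ball, $g$ is
Euclidean at $0$, and
\begin{equation}\label{eq:ball-curvature}
 R(v_1,\bar v_2,v_3,\bar v_4)
 =-g(v_1,v_2)g(v_3,v_4)-g(v_1,v_4)g(v_3,v_2).
\end{equation}

We use Hartogs' theorem in the following form.

\begin{lem}\label{lem:hartogs}
Let $f:\Om\to\BB$ be holomorphic, and let $\gamma,V:\overline\DD\to\C^n$ be
continuous and holomorphic on $\DD$. Suppose that $\gamma+sV$ maps
$\partial\DD$ into $\Om$ for all $s$ in a domain $Q\subset\C$, and maps
$\overline\DD$ into $\Om$ for all $s$ in a nonempty open set $Q_0\subset Q$.
Then $f(\gamma(\zeta)+sV(\zeta))$ extends from $Q_0\times\DD$ to a holomorphic
map $Q\times\DD\to\BB$.
\end{lem}

\begin{proof}
The negative Fourier coefficients on $\partial\DD$ are holomorphic in $s$ and
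vanish on $Q_0$, hence on $Q$. The Poisson integral is the required extension.
\end{proof}

\subsection{Estimates along the normal}

\begin{lem}\label{lem:normal}
The following statements hold.
\begin{enumerate}
\item There are $\sigma_0,C_0>0$ such that $z+\tau N\in\Om$ whenever
$0<\sigma\le\sigma_0$, $z\in\Om\cap\BB(p,\sigma)$, $|\tau|\le2\sigma$, and
$\Rea\tau\ge C_0\sigma|\Ima\tau|$.
\item We have $t\kappa_\Om(q_t;N)\le\frac12+O(t)$ and $K(q_t)=O(t^{-n-1})$. If
$\partial\rho_p(v)=0$, then $\kappa_\Om(q_t;v)=O(t^{-1/2})$.
\item There are arbitrarily small $t$ with $K(q_t)\le2^{n+2}K(q_{2t})$.
\item If $p$ is not strictly pseudoconvex, there is a unit vector
$v\in\ker\partial\rho_p$ with $\kappa_\Om(q_t;v)=o(t^{-1/2})$. If the boundary
is also $C^{2,\alpha}$ near $p$, then
$\kappa_\Om(q_t;v)=O(t^{-1/(2+\alpha)})$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\BB(p,3\sigma)$ the derivative of $\rho$ in the direction $\tau N$ is
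$-2\Rea\tau+O(\sigma|\tau|)$, which gives (i). Comparison with an interior
tangent ball gives (ii). If (iii) failed, iteration would contradict the
kernel bound in (ii).

For (iv), choose $v$ on which the Levi form is nonpositive, and put
$\beta=\frac12\sum\rho_{z_kz_l}(p)v_kv_l$. Taylor's formula gives
\[
 \rho(q_t+\zeta v+\beta\zeta^2N)\le-t+o(|\zeta|^2)
\]
for small $t$ and $\zeta$. Thus the disc $|\zeta|<M\sqrt t$ is mapped into
$\Om$ for each fixed $M$ and small $t$. In the H\"older case the remainder is
$O(|\zeta|^{2+\alpha})$, and we may take $|\zeta|<ct^{1/(2+\alpha)}$.
\end{proof}

\subsection{Ball charts and their limits}

A \emph{chart of radius $r$ at $q\in\Om$} is a holomorphic embedding
$f:\Om\to\BB$ with $f(q)=0$ and $r\BB\subset f(\Om)$. Its inverse on $r\BB$ is
denoted by $G$, with the same subscript as $f$. The Schwarz lemma gives
\[
 |df(q)v|\le\kappa_\Om(q;v)\le r^{-1}|df(q)v|.
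\]

\begin{lem}\label{lem:chart}
There is $\eta_n\in(0,\frac1{10})$ such that every chart at $q$ of radius
$1-\eta$, $\eta\le\eta_n$, satisfies
\[
 \Bigl|\frac{K_{f(\Om)}(z,z')}{K_\BB(z,z')}-1\Bigr|\le C_n\eta\le\frac12
 \qquad(|z|,|z'|\le\tfrac34).
\]
Consequently $|v|_g=(1+O_n(\eta))|df(q)v|$ at $q$, formula
\eqref{eq:ball-curvature} holds at $q$ with error $O_n(\eta)$ on $g$-unit
vectors, and $K(q)$, $\det g(q)$, and $|\det df(q)|^2$ are comparable with
constants depending only on $n$.
\end{lem}

\begin{proof}
On the diagonal, $K_\BB\le K_{f(\Om)}\le K_{(1-\eta)\BB}$. Apply \eqref{eq:CS}
to $f(\Om)\subset\BB$. Cauchy's estimates in $(z,\bar z')$ then control the
derivatives of the logarithm of the ratio.
\end{proof}

From now on all charts have radius at least $1-\eta_n$. If $f$ is a chart at
$q_t$ and $t$ is small, then $|f(q_{2t})|\le\frac12$ by
Lemma~\ref{lem:normal}(ii). The transformation law for the kernel gives
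\begin{equation}\label{eq:jacobian}
 \Bigl|\frac{\det df(q_{2t})}{\det df(q_t)}\Bigr|^2
 \ge c_n\frac{K(q_{2t})}{K(q_t)}.
\end{equation}

Let $f_j$ be charts of radius $r$ at $q_{t_j}$, where $t_j\to0$. After passing
to a subsequence, we have locally uniform limits
\begin{equation}\label{eq:limits}
 G_j\to G\ \text{ on }r\BB,\qquad
 F_j(s):=f_j(p+t_jsN)\to F(s)\ \text{ on }\HH.
\end{equation}
Here $G(0)=p$ and $|F(s)|\le|s-1|/|s+1|$, and $G\circ F=p$ wherever $|F|<r$.
If the radii tend to one, we take $r=1$. The next lemma is the fixed-radius
form of \cite[Lemma~2.2]{Qin}.

\begin{lem}\label{lem:limit}
We have $\det dG\equiv0$ and $G(r\BB)\subset\partial\Om$. If no boundary curve
passes through $p$, then $G\equiv p$.
\end{lem}

\begin{proof}
If $dG(0)$ were invertible, then $G_j$ would take the value $p$ for large $j$.
Hence $\det dG\equiv0$ by Hurwitz's theorem. If $G(z)\in\Om$, then
$df_j(G_j(z))=dG_j(z)^{-1}$ is bounded by Cauchy's estimates, which
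contradicts $\det dG(z)=0$. For the last assertion, restrict $G$ to complex
lines through $0$.
\end{proof}

\section{Exclusion of boundary curves}\label{sec:curves}

We show that each of the first two alternatives in Theorem~\ref{thm:growth}
implies the third.

\subsection{The case of vanishing defect}

For pseudoconvex domains the next result is \cite[Theorem~3.9]{Qin}. The last
step of our proof is the classical argument against proper maps from a bidisc
to a ball; compare \cite{RS}.

\begin{prop}\label{prop:curves-local}
If $\eps(t)\to0$, then no boundary curve passes through $p$.
\end{prop}

\begin{proof}
Choose $t_j\to0$ as in Lemma~\ref{lem:normal}(iii), charts at $q_{t_j}$ whose
radii tend to one, and limits \eqref{eq:limits}.

\proofstep{1}{Boundary values of $F$}
We claim that
\begin{equation}\label{eq:proper}
 |F(x+iy)|\to1\quad\text{as }x\downarrow0,\qquad\text{for every }y\in\R.
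\end{equation}
Let $W$ be the component of $G^{-1}(\BB(p,\sigma_0))$ that contains $F(\HH)$.
By Lemma~\ref{lem:normal}(i), the injective maps $\Phi_j=f_j(G_j+t_jN)$ are
eventually defined on each compact subset of $W$. Let $\Phi$ be a
subsequential limit. Then $\Phi(F(s))=F(s+1)$. By \eqref{eq:jacobian} and
Hurwitz's theorem, $\det d\Phi$ has no zeros.

Suppose $F(x_k+iy)\to z_0\in\BB$ for a sequence $x_k\downarrow0$. Then
$G(z_0)=p$, so $z_0\in W$ and $\Phi(z_0)=F(1+iy)$. As $d\Phi(z_0)$ is
invertible, the images of the $\Phi_j$ eventually contain a fixed neighborhood
of $F(1+iy)$. For a fixed small $x>0$ and large $j$ we can therefore solve
$\Phi_j(z_j)=F_j(1-x+iy)$. This says that $G_j(z_j)=p+t_j(-x+iy)N$, a point
outside $\Om$. The contradiction proves \eqref{eq:proper}.

\proofstep{2}{Translating a boundary curve}
Suppose $\gamma$ is a boundary curve through $p$. After rescaling, it is
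holomorphic near $\overline\DD$, and $h=-\partial\rho_\gamma(N)$ is nonzero
with $|\arg h|<\pi/8$ there. Since $\arg h$ is $C^1$, there is a holomorphic
function $\psi$ on $\DD$, continuous on $\overline\DD$, with
$\Ima\psi=-\arg h$ on $\partial\DD$ and $\psi(0)=i\theta$, $\theta\in\R$. Put
$V=e^\psi N$. Then $-\partial\rho_\gamma(V)$ is positive on $\partial\DD$, and
its argument lies in $(-\pi/4,\pi/4)$ on $\overline\DD$.

For large $j$, Lemma~\ref{lem:hartogs} applies to $f_j(\gamma+t_jsV)$ on any
domain $Q\Subset\HH$ containing $1$, with $Q_0$ a small disc about $1$. A
subsequential limit $\mathcal H:\HH\times\DD\to\BB$ satisfies
\[
 G(\mathcal H(s,\zeta))=\gamma(\zeta),\qquad
 \mathcal H(s,0)=F(e^{i\theta}s),
\]
first for $s$ near $1$ and then wherever both sides are defined. If
$\theta\ne0$, the second identity gives $F$ boundary values in $\BB$ along
half of the imaginary axis. Hence $\theta=0$ by \eqref{eq:proper}.

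For fixed $\zeta$ we now have
$k_\BB(\mathcal H(s,\zeta),F(s))\le k_\DD(\zeta,0)$. By \eqref{eq:proper}, the
bounded holomorphic map $\mathcal H(\cdot,\zeta)-F$ has zero boundary values,
so it vanishes. Thus $\gamma(\zeta)=G(F(s))=p$, a contradiction.
\end{proof}

\subsection{Almost positive holomorphic conormals}

A gap independent of $\Om$ requires an inward field on a ball of definite size
in the chart. For pseudoconvex domains, \cite[Lemma~3.2]{Qin} gives a local
positive holomorphic conormal; see also \cite{BF}. Step~1 below follows that
proof. In the remaining steps, the radius of the charts replaces
pseudoconvexity.

\begin{lem}\label{lem:conormal}
For $\varrho,\sigma\in(0,1)$ there is $r_0=r_0(n,\varrho,\sigma)\in(\varrho,1)$
with the following property. Suppose the whole boundary is $C^2$, let $G$ be a
limit \eqref{eq:limits} with $r\ge r_0$, and put
$\vartheta=-\partial\rho\circ G$. Then there are a holomorphic row $\lambda$
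and a holomorphic vector $V$ on $\varrho\BB$ such that
\[
 \lambda=\beta\vartheta,\qquad|\arg\beta|\le\sigma,\qquad\beta(0)=1,
 \qquad\lambda V=1,\qquad V(0)=N.
\]
\end{lem}

\begin{proof}
\proofstep{1}{The conormal line is holomorphic}
The Levi form at $G(z)$ is positive semidefinite on the complex tangent space.
Otherwise Levi's extension theorem would extend the $f_j$, with the same
bound, to a fixed neighborhood of $G(z)$. Then $df_j(G_j(z))$ would be
bounded, contrary to Lemma~\ref{lem:limit}.

Since $\rho\circ G=0$, the range of $dG$ consists of Levi-null complex tangent
vectors. By semidefiniteness they are Levi-orthogonal to $\ker\vartheta$. Thus
every antiholomorphic derivative of $\vartheta$ is a multiple of $\vartheta$,
and the lines $\C\vartheta$ form a holomorphic line bundle on $r\BB$. This
bundle is trivial. Write $\vartheta=h\lambda_0$ with $\lambda_0$ holomorphic
and nowhere zero, and let $\chi$ be a $C^1$ branch of $\arg h$. By Cartan's
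Theorem~B there is a holomorphic $V_0$ with $\lambda_0V_0=1$.

\proofstep{2}{An approximate mean value property}
Put $\varrho'=(1+\varrho)/2$ and fix $0<\delta<1$. We claim that if $r$ is
close to one, in terms of $\varrho$ and $\delta$, then on every closed affine
disc $\Delta\subset\varrho'\BB$ the difference $\theta$ between the value of
$\chi$ at the center $z_0$ and its mean on $\partial\Delta$ satisfies
$|\theta|<\delta$.

If not, shrink $\Delta$ until $|\theta|=\delta$. Choose $\psi$ holomorphic
inside $\Delta$ and continuous on $\Delta$, with $\Ima\psi=-\chi$ on
$\partial\Delta$. For $V_1=e^\psi V_0$ we have $\vartheta V_1>0$ on
$\partial\Delta$. Adding a real constant to $\psi$ makes
$\vartheta V_1(z_0)=e^{i\theta}$. With $d_j=-\rho(G_j(z_0))/2\to0$,
\begin{equation}\label{eq:tilt}
 \rho\bigl(G_j(z_0)+d_j\tau V_1(z_0)\bigr)
 =-2d_j\bigl(1+\Rea(e^{i\theta}\tau)+o(1)\bigr)
\end{equation}
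locally uniformly in $\tau$. Choose $\tau_1$ with
$|\arg\tau_1|=(\pi-\delta)/2$ and $\Rea(e^{i\theta}\tau_1)=-2$, and put
\[
 S=\{\tau:|\arg\tau|<\pi/2-\delta/4,\ 0<|\tau|<2|\tau_1|\}.
\]
For large $j$, the map $G_j+d_j\tau V_1$ sends $\partial\Delta$ into $\Om$ when
$\tau\in S$, since $\rho$ decreases in these directions. It sends $\Delta$
into $\Om$ when $\tau$ is near $0$. By Lemma~\ref{lem:hartogs} and
\eqref{eq:tilt}, the germ
$u_j(\tau)=f_j(G_j(z_0)+d_j\tau V_1(z_0))$ extends to a holomorphic map
$S\cup\frac12\DD\to\BB$.

Since $u_j(0)=z_0$, the Schwarz--Pick lemma gives $|u_j|\le r_1$ on the segment
$[0,\tau_1]$, where $r_1=r_1(\varrho,\delta)<1$. If $r>r_1$, the identity
$G_j(u_j(\tau))=G_j(z_0)+d_j\tau V_1(z_0)$ continues along this segment. Its
left side lies in $\Om$, which contradicts \eqref{eq:tilt} at $\tau_1$.

\proofstep{3}{Correction of the phase}
Let $\phi$ be a radial mollifier supported in $\frac12(\varrho'-\varrho)\BB$,
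and let $u$ be a unit vector. On each complex line parallel to $u$, the
function $\partial_u\partial_{\bar u}\phi$ is radial and has integral zero.
Step~2 therefore gives
\[
 |\chi*\phi-\chi|\le\delta,\qquad|\partial\bar\partial(\chi*\phi)|\le C\delta
 \qquad\text{on }\tfrac12(\varrho+\varrho')\BB,
\]
with $C=C(n,\varrho)$. The local $\partial\bar\partial$-lemma with interior
sup-norm estimates gives a holomorphic function $Q$ on $\varrho\BB$ with
$|\chi-\Ima Q|\le C'(n,\varrho)\delta$. Choose $\delta$ with
$2C'\delta\le\sigma$. Let $\lambda$ be the constant multiple of $e^Q\lambda_0$
with $\lambda(0)=\vartheta(0)$, and set
$V=N+(1-\lambda N)V_0/(\lambda V_0)$.
\end{proof}

\subsection{The case of a uniform gap}

\begin{prop}\label{prop:curves-global}
There is $\eps_n'>0$, depending only on $n$, such that no boundary curve passes
through $p$ if the whole boundary is $C^2$ and
$\limsup_{t\downarrow0}\eps(t)<\eps_n'$.
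\end{prop}

\begin{proof}
We will choose a small absolute constant $\sigma$ and then
$\varrho=\varrho(n)\in(\frac34,1)$. Take $\eps_n'\le\eta_n$ with
$r=1-\eps_n'\ge r_0(n,\varrho,\sigma)$, and fix charts $f_t$ of radius $r$ at
$q_t$ for all small $t$. Suppose that a boundary curve
$\gamma(\zeta)=p+v\zeta^k+O(\zeta^{k+1})$ exists, with $v\ne0$.

\proofstep{1}{The normal metric is small}
As in \cite[Lemma~3.1]{Qin}, the maps $f_t(\gamma+tN)$ are defined on a fixed
disc, so their $k$th Taylor coefficients $df_t(q_t)v$ are bounded. Hence
\[
 L:=\limsup_{t\downarrow0}\|dG_t(0)\|\in(0,\infty).
\]
Choose a limit $G$ and a unit vector $u$ with $|dG(0)u|=L$, and take $V$ from
Lemma~\ref{lem:conormal}. For every small $t$, the formula
\[
 \mathcal H_t(\zeta,\omega)
 =f_t\bigl(G(\varrho^2\zeta u)+t(1+\omega/2)V(\varrho^2\zeta u)\bigr)
\]
defines a holomorphic map $\DD^2\to\BB$. At the origin,
\[
 |\partial_\zeta\mathcal H_t|\ge\frac{\varrho^2L-O(t)}{\|dG_t(0)\|}
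 \ge\varrho^2-o(1),\qquad
 \partial_\omega\mathcal H_t=\frac t2\,df_t(q_t)N.
\]
By Parseval's identity, the squared norms of these two vectors have sum at
most one. Therefore
\begin{equation}\label{eq:small-normal}
 \limsup_{t\downarrow0}t\kappa_\Om(q_t;N)\le4\sqrt{1-\varrho^4}.
\end{equation}

\proofstep{2}{A nondegenerate translation}
Now choose $t_j\to0$ as in Lemma~\ref{lem:normal}(iii), and write
$f_j=f_{t_j}$. Let $G,F$ be limits \eqref{eq:limits} for this new sequence, and
let $\lambda,\beta,V$ be given by Lemma~\ref{lem:conormal}. On
$\{|s-1|<\frac34|s+1|\}$ we have $\lambda\circ F=(\beta\circ F)\lambda(0)$.
Thus $\beta\circ F$ is holomorphic there, equals one at $s=1$, and has
argument at most $\sigma$ in absolute value. It follows that
\[
 \beta\circ F=1+O(\sigma)\ \text{ on }[\tfrac12,2],\qquad
 (\beta\circ F)'(1)=O(\sigma).
\]
Here and below the constants in $O(\sigma)$ are absolute. Differentiating
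$\lambda(0)V(F(s))=1/\beta(F(s))$ gives $\lambda(0)\,dV(0)F'(1)=O(\sigma)$.

The maps $\Phi_j=f_j(G_j+t_jV)$ are defined on $\frac12\BB$ for large $j$, and
\[
 \det d\Phi_j(0)=\frac{\det df_j(q_{2t_j})}{\det df_j(q_{t_j})}
 \det\bigl(I+t_j\,df_j(q_{t_j})\,dV(0)\bigr).
\]
By Lemma~\ref{lem:normal}(ii), $t_jdf_j(q_{t_j})$ tends to the matrix
$F'(1)\lambda(0)$, which has rank at most one. So the last determinant tends
to $1+O(\sigma)$. By \eqref{eq:jacobian}, a subsequential limit $\Phi$
satisfies $|\det d\Phi(0)|\ge c_n$, with $c_n$ independent of $\varrho$. Also
$\Phi(0)=F(2)$.

\proofstep{3}{An omitted value}
By Cauchy's estimates and the inverse function theorem, there are
$\theta,\theta'\in(0,\frac18)$, depending only on $n$, such that for large $j$
\[
 \Phi_j(2\theta\BB)\subset\BB(\Phi_j(0),\tfrac14),\qquad
 \Phi_j(\theta\BB)\supset\BB(\Phi_j(0),\theta').
\]
Choose $\varrho$ so that \eqref{eq:small-normal} forces
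$|F(2)|+|F(\frac12)|<\theta'$. Then $\Phi_j(z_j)=F_j(\frac12)$ for some
$z_j\in\theta\BB$, that is,
\begin{equation}\label{eq:omitted}
 G_j(z_j)=p+t_j\bigl(\tfrac12N-V(z_j)\bigr).
\end{equation}
Assume $z_j\to z_*$, so that $G(z_*)=p$ and $\Phi(z_*)=F(\frac12)$.

On $2\theta\BB$ we have $G\circ\Phi=G$. Hence $(\beta\circ\Phi)/\beta$ is the
ratio of the proportional holomorphic rows $\lambda\circ\Phi$ and $\lambda$.
Its argument is at most $2\sigma$ in absolute value, and its value at $0$ is
$\beta(F(2))=1+O(\sigma)$. Its value at $z_*$ is therefore $1+O(\sigma)$. This
gives $\vartheta(0)V(z_*)=1/\beta(z_*)=1+O(\sigma)$. By \eqref{eq:omitted},
\[
 \rho(G_j(z_j))=t_j\bigl(1+O(\sigma)+o(1)\bigr).
\]
This is positive for small $\sigma$ and large $j$, although $G_j(z_j)\in\Om$.
\end{proof}

\section{Normal translations and a Riccati equation}\label{sec:riccati}

Let $\partial_t$ and $\partial_y$ be the real derivatives in the directions $N$
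and $iN$. Thus $X=\frac12(\partial_t-i\partial_y)$ is the constant holomorphic
vector field $N$. In a chart it is represented by $f_*X=(df\circ G)N$. Put
\[
 \Gamma_\eta=\{\tau\in\C:|\tau|\le2,\ \Rea\tau\ge\eta|\Ima\tau|\}.
\]

\subsection{Approximate invariance of the kernel}

The next lemma does not use the boundary of $\Om$. Its error depends on $\eta$
and not on the squeezing defect, which will matter in
Section~\ref{sec:applications}.

\begin{lem}\label{lem:invariance}
Let $f$ be a chart at any point of $\Om$, let $t>0$, and suppose that
$t|f_*X|\le A$ on $\frac12\BB$. Let $\Sigma$ be open, with
$G(\frac12\BB)\subset\Sigma\subset\Om$, and suppose that for some $\eta>0$
\[
 K_\Sigma\le(1+\eta)K_\Om\ \text{ on }G(\tfrac12\BB),\qquad
 \Sigma+\tau tN\subset\Om\ \text{ for }\tau\in\Gamma_\eta.
\]
Then for every $k$ there is $C=C(n,A,k)$ such that
\[
 \|(\partial_t\log K)\circ G\|_{C^k(\frac1{16}\BB)}\le\frac Ct,\qquad
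 \|(\partial_y\log K)\circ G\|_{C^k(\frac1{16}\BB)}\le\frac{C\eta}t.
\]
\end{lem}

\begin{proof}
Constants in this proof depend only on $n$ and $A$. Write $U_r=G(r\BB)$. By
Lemma~\ref{lem:chart}, $|K(z,z')|^2\ge cK(z)K(z')$ on $U_{1/2}\times U_{1/2}$.
Let $\ell$ be the logarithm of $K$ there that is real on the diagonal. Put
$\ell^\tau(z,z')=\ell(z+\tau tN,z'+\tau tN)$, and define $K^\tau$ in the same
way. Let $\mathcal D_\tau$ be the derivative along this simultaneous
translation.

Since $X$ has zero divergence, $(f_*X)\log\det dG=-\dv f_*X$. The
transformation law and Cauchy's estimates therefore give
\begin{equation}\label{eq:lipschitz}
 |\mathcal D_\tau\ell|\le C|\tau|\qquad\text{on }U_{2/5}\times U_{2/5}.
\end{equation}
This proves the first estimate, and it allows us to assume that $\eta$ is
small.

Choose $y_0=y_0(A)\in(0,1)$ so that translation by $\tau tN$ maps $U_{1/4}$ into
$U_{1/3}$ for $|\tau|\le2y_0$. Let $0\le y\le y_0$ and $\tau=(\eta+i)y$. The
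function $K^\tau$ is the kernel of $\Om-\tau tN\supset\Sigma$, and the same
holds for $\bar\tau$. So on the diagonal of $U_{1/2}$, both $K^\tau$ and
$K^{\bar\tau}$ are at most $K_\Sigma\le(1+\eta)K$. For $z\in U_{1/4}$, apply
the bound for $\bar\tau$ at $z+\tau tN$. With \eqref{eq:lipschitz} this gives
\[
 (1+\eta)K^\tau(z)\ge K(z+2\eta ytN)\ge(1-C\eta)K(z).
\]
Thus $K_\Sigma-K^\tau$ and $K_\Sigma-K$ are at most $C\eta K$ on the diagonal
of $U_{1/4}$. By \eqref{eq:CS}, $\ell^\tau-\ell=O(\eta)$ on
$U_{1/4}\times U_{1/4}$. By \eqref{eq:lipschitz}, the same holds for
$\ell^{iy}-\ell$. Finally,
\[
 y_0\,\mathcal D_i\ell=\ell^{iy_0}-\ell
 -\int_0^{y_0}\mathcal D_i(\ell^{iy}-\ell)\,dy.
\]
All these functions are holomorphic in $(z,\bar z')$, and $\mathcal D_i$ has
bounded coefficients in the chart. Cauchy's estimates give
$\mathcal D_i\ell=O(\eta)$ on $U_{1/8}\times U_{1/8}$, and then bound its
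derivatives. On the diagonal, $\mathcal D_i\ell=t\,\partial_y\log K$.
\end{proof}

\subsection{The equation along the normal}

Along the ray $q_t$, a prime denotes $d/dt$. Define the $g$-self-adjoint
endomorphism $B=B(t)$ by
\[
 g'(v_1,v_2)=-2g(Bv_1,v_2)\qquad(v_1,v_2\in\C^n\text{ constant}).
\]
A frame that solves $E_k'=BE_k$ and is $g$-unitary at one time is $g$-unitary
at all times. We use coordinates in such a frame. Then $B$ is a Hermitian
matrix, its derivative represents the endomorphism $B'$, and the coordinates
of a constant vector satisfy $v'=-Bv$. Write the coordinates of $N$ as $a\xi$,
where $a=|N|_g$ and $|\xi|=1$. Define the Hermitian matrix $\mathcal E$ by
\begin{equation}\label{eq:riccati}
 B'=-2a^2(I+\xi\xi^*)+\mathcal E.
\end{equation}

We call $\eta\in(0,\eta_n]$ \emph{admissible at $t$} if there is a chart at
$q_t$ of radius $1-\eta$ such that $G((1-\eta)\BB)+\tau tN\subset\Om$ for all
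$\tau\in\Gamma_\eta$.

\begin{lem}\label{lem:riccati}
Suppose that $t$ is small, $\eta$ is admissible at $t$, and
$K(q_t)\le AK(q_{2t})$. There are $c,C>0$, depending only on $n$ and $A$, such
that $t|f_*X|\le C$ on $\frac12\BB$ in the corresponding chart, and
\[
 c\le ta\le C,\qquad t\|B\|\le C,\qquad t^2\|\mathcal E\|\le C\eta.
\]
\end{lem}

\begin{proof}
\proofstep{1}{Bounds for the field}
The map $\Phi(\tau,z)=f(G(z)+\tau tN)$ takes values in $\BB$ for
$|\tau-1|<\frac12$ and $|z|<\frac9{10}$. The function $\det d_z\Phi(1,\cdot)$
has no zeros and is bounded on $\frac34\BB$. At $0$ its modulus is bounded
below by \eqref{eq:jacobian}, so Harnack's inequality bounds it below on
$\frac12\BB$. Since $d_z\Phi\cdot tf_*X=\partial_\tau\Phi$, we get
$t|f_*X|\le C$ there.

The curve $z(u)=f(q_{(1-u)t})$, $0\le u<1$, starts at $0$ and solves
$\dot z=-tf_*X(z)$. It leaves $\frac14\BB$, because
$G(\frac14\overline\BB)$ is compact in $\Om$. On $\frac14\BB$ we have
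$t|f_*X(z)|\le t|f_*X(0)|+C|z|$. Gronwall's inequality gives
$\frac14\le e^Ct|f_*X(0)|$, so $ta\ge c$.

\proofstep{2}{The curvature identity}
Put $\Sigma=G((1-\eta)\BB)$. Comparing the kernels of $(1-\eta)\BB$ and $\BB$
shows that Lemma~\ref{lem:invariance} applies with $C_n\eta$ in place of
$\eta$. The operators $\partial_t$ and $\partial_y$ commute with
$\partial\bar\partial$. Hence, at $q_t$ and in $g$-norm,
\[
 \partial_tg=O(1/t),\qquad\partial_yg=O(\eta/t),\qquad
 \partial_y^2g=O(\eta/t^2).
\]
The first bound gives $t\|B\|\le C$. Let $v_1,v_2$ be constant vectors of
$g$-length one at $q_t$. Then $\nabla_Xv_k=-Bv_k+O(\eta/t)$, and
$g''(v_1,v_2)=4g(Bv_1,Bv_2)-2g(B'v_1,v_2)$. Therefore
\begin{align*}
 R(v_1,\bar v_2,X,\bar X)
 &=-\tfrac14(\partial_t^2+\partial_y^2)g(v_1,v_2)+g(\nabla_Xv_1,\nabla_Xv_2)\\
 &=\tfrac12g(B'v_1,v_2)+O(\eta/t^2).
\end{align*}
Comparison with \eqref{eq:ball-curvature}, by Lemma~\ref{lem:chart}, gives the
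bound for $\mathcal E$.
\end{proof}

Lemma~\ref{lem:normal}(iii) supplies the kernel hypothesis only at certain
scales. The equation itself carries it to all smaller scales.

\begin{prop}\label{prop:bootstrap}
There is $\eta_0=\eta_0(n)>0$ with the following property. If $\eta_0$ is
admissible at every small $t$, then for every small $t$
\[
 K(q_t)\le C_nK(q_{2t}),\qquad c_n\le ta\le1,\qquad
 \frac{c_n}tI\le B\le\frac3{2t}I.
\]
\end{prop}

\begin{proof}
Choose a small $t_0$ as in Lemma~\ref{lem:normal}(iii). By
Lemma~\ref{lem:riccati}, $t_0\|B(t_0)\|\le M$ for some $M=M(n)$. Consider an
interval $[t_1,t_0]$ on which $tB\le(M+2)I$.

Since $(\log\det g)'=-2\tr B$, Lemma~\ref{lem:chart} gives
$K(q_t)\le C_nK(q_{\min\{2t,t_0\}})$ on this interval. If $2t>t_0$, take the
admissible chart at $q_{2t}$. The translate of $G(\frac12\BB)$ by $2(t_0-t)N$
lies in $\Om$, so $K(q_{2t_0})\le4^nK(q_{2t})$. By the choice of $t_0$, we
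obtain $K(q_t)\le AK(q_{2t})$ on all of $[t_1,t_0]$, with $A=A(n)$.

Let $c,C$ be the constants of Lemma~\ref{lem:riccati} for this $A$. By
Lemmas~\ref{lem:normal}(ii) and~\ref{lem:chart},
$ta\le\frac12+O_n(\eta_0)+O(t)$. If $\eta_0$ and $t_0$ are small, then
\[
 4a^2+\|\mathcal E\|\le\tfrac54t^{-2},\qquad2a^2-\|\mathcal E\|\ge c^2t^{-2}.
\]
Integration of \eqref{eq:riccati} gives, on $[t_1,t_0]$,
\[
 c^2\Bigl(\frac1t-\frac1{t_0}\Bigr)I\le B(t)-B(t_0)
 \le\frac54\Bigl(\frac1t-\frac1{t_0}\Bigr)I.
\]
In particular $tB\le(M+\frac54)I$, which improves the assumed bound. By
continuity these estimates hold on $(0,t_0]$, and the proposition follows.
\end{proof}

\section{Localization and normal metric growth}\label{sec:growth}

Put $\eps_n=\min\{\eps_n',\eta_0/2\}$, and assume the hypotheses of
Theorem~\ref{thm:growth}. By Section~\ref{sec:curves}, no boundary curve passes
through $p$. Fix charts $f_t$ at $q_t$ of radius $r_t=1-\eps(t)-t$. For small
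$t$ we have $r_t\ge1-\eta_0/2$, so Lemma~\ref{lem:limit} gives $G_t\to p$
uniformly on $(1-\eta_0)\BB$. By Lemma~\ref{lem:normal}(i), $\eta_0$ is
admissible at every small $t$. Thus Proposition~\ref{prop:bootstrap} applies.

\subsection{Localization at a power rate}

The Dini criterion needs a rate for the convergence $G_t\to p$. We obtain it
from the contraction expressed by the lower bound for $B$.

\begin{prop}\label{prop:localization}
There is $b\in(0,\frac15]$ such that for small $t$
\begin{equation}\label{eq:localization}
 \Sigma_t:=\{z\in\Om:k_\Om(q_t,z)<b\log(1/t)\}\subset\BB(p,t^b).
\end{equation}
Consequently, for some $C$, the number $\eta(t)=\eps(t)+Ct^b$ is admissible at
every small $t$, with the chart $f_t$.
\end{prop}

\begin{proof}
\proofstep{1}{Nested neighborhoods of $p$}
For fixed $M>1$ and small $u$, the map
$\Psi_u=f_{Mu}(G_u+(M-1)uN)$ sends $\frac12\BB$ into $\BB$ and fixes $0$. The
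lower bound for $B$ gives $\|d\Psi_u(0)\|\le C_nM^{-c_n}$. Fix $M$ so that this
is at most $\frac14$, and put $\theta=\frac1{32}$. Cauchy's estimates give
\[
 |\Psi_u(z)|\le\tfrac14|z|+8|z|^2\le\tfrac12|z|\qquad(|z|\le\theta).
\]
Thus the sets $W_u(r)=G_u(r\BB)-uN$ satisfy
\begin{equation}\label{eq:nested}
 W_u(r)\subset W_{Mu}(r/2)\qquad(0<r\le\theta).
\end{equation}
The Schwarz lemma gives $W_u(r)\subset\BB(p,Cr)$. Iterating \eqref{eq:nested}
up to a fixed scale, we get $W_u(\theta)\subset\BB(p,Cu^c)$ with
$c=\log2/\log M$.

\proofstep{2}{The length of an escaping path}
Since $\Om$ is bounded, there is $L\ge1$ such that every holomorphic disc in
$\Om$ centered in $\BB(p,\sigma_0/2)$ maps $L^{-1}\DD$ into $\BB(p,\sigma_0)$.
Translating the smaller disc gives
\begin{equation}\label{eq:monotone}
 \kappa_\Om(z+uN;v)\le L\kappa_\Om(z;v)
 \qquad(z\in\Om\cap\BB(p,\sigma_0/2),\ 0\le u\le\sigma_0).
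\end{equation}
Put $u_j=64M^jt$, and let $k$ be the largest index with $u_k\le\sqrt t$. The
Schwarz lemma on $\BB(q_{u_0},u_0)\subset\Om$ shows that
$q_t\in W_{u_0}(\theta)$.

Take a path in $\Om$ that starts at $q_t$ and leaves $W_{u_k}(\theta)$.
Consider the arc between its first exits from $W_{u_{j-1}}(\theta)$ and from
$W_{u_j}(\theta)$. By \eqref{eq:nested}, the image of this arc under
$z\mapsto f_{u_j}(z+u_jN)$ joins $\{|z|\le\theta/2\}$ to $\{|z|=\theta\}$. By
\eqref{eq:monotone}, the arc has Kobayashi length at least $\theta/(2L)$. So
the whole path has length at least $k\theta/(2L)\ge c'\log(1/t)$. Since
$W_{u_k}(\theta)\subset\BB(p,Ct^{c/2})$, this proves \eqref{eq:localization}.

Finally, $G_t(r_t(1-t^b)\BB)\subset\Sigma_t$ for small $t$.
Lemma~\ref{lem:normal}(i) with $\sigma=t^b$ gives the admissibility of
$\eta(t)$.
\end{proof}

\subsection{Metric growth and the main theorem}

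Recentering a chart by an automorphism of $\BB$ shows that
$\operatorname{arctanh}s_\Om$ is $1$-Lipschitz for $k_\Om$ unless
$s_\Om\equiv1$; see \cite[Lemma~6.4]{Qin}. Hence $\eps$ is continuous, and
\begin{equation}\label{eq:harnack}
 \eps(t)\le C\eps(u)\qquad(t\le u\le2t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:riccati} and Propositions~\ref{prop:bootstrap}
and~\ref{prop:localization}, we have $\|\mathcal E\|\le C_n\eta(t)t^{-2}$ on
an interval $(0,t_0]$ where the bounds of Proposition~\ref{prop:bootstrap}
hold. Put
\[
 m=\xi^*B\xi>0,\qquad w=B\xi-m\xi,\qquad T=B-\frac m2(I+\xi\xi^*).
\]
Then $w=T\xi$ is orthogonal to $\xi$. The equations $(a\xi)'=-aB\xi$ and
\eqref{eq:riccati} give
\begin{equation}\label{eq:scalar}
 a'=-ma,\qquad\xi'=-w,\qquad m'=-4a^2-2|w|^2+\xi^*\mathcal E\xi.
\end{equation}
Differentiating the definitions of $w$ and $T$, we find
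\begin{align}
 \tfrac12\bigl(a^2|w|^2\bigr)'&=-a^2w^*Bw+a^2\Rea(w^*\mathcal E\xi),
 \label{eq:w}\\
 T'&=|w|^2(I+\xi\xi^*)+\frac m2(w\xi^*+\xi w^*)+O_n(\eta t^{-2}).\label{eq:T}
\end{align}

Since $tB\le\frac32I$ and $ta\le1$, equation \eqref{eq:w} gives
$(t^{3/2}a|w|)'\ge-C_n\eta t^{-3/2}$ almost everywhere. Integrate from $t$ to
$t_0$ and use $ta\ge c_n$. This yields
\[
 |w|\le C_nt^{-1/2}\mathcal I(t),\qquad
 \mathcal I(t)=C+\int_t^{t_0}\eta(u)u^{-3/2}\,du.
\]
By \eqref{eq:T}, $\|T'\|\le C_n(|w|t^{-1}+\eta t^{-2})$. As $\mathcal I$ is
decreasing, a second integration gives, after enlarging $C$,
\begin{equation}\label{eq:T-bound}
 \|T(t)\|\le C_nt^{-1/2}\mathcal I(t).
\end{equation}
By Fubini's theorem and the formula for $\eta$, there is $\Lambda_n$, depending
only on $n$, with
\[
 \int_t^{t_0}\|T(u)\|\,du\le C+\Lambda_n\int_t^{t_0}\eps(u)\,\frac{du}u.
\]

For a constant vector $v\ne0$ we have
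\[
 (\log|v|_g)'=-\frac{g(Bv,v)}{|v|_g^2}\le-\frac m2+\|T\|
 =\frac12(\log a)'+\|T\|.
\]
Integrate from $t$ to $t_0$, and use $a\ge c_n/t$. Since $|v|_g$ is comparable
to $\kappa_\Om(q_t;v)$, we obtain \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}]
Put $\gamma_n=\min\{\eps_n,1/(6\Lambda_n)\}$. In cases (i) and (ii),
\eqref{eq:growth} gives $\kappa_\Om(q_t;v)\ge c|v|t^{\theta-1/2}$ for some
\[
 \theta<\frac\alpha6\le\frac12-\frac1{2+\alpha}.
\]
In case (iii), \eqref{eq:harnack} gives $\eps(t)\to0$, and then
\eqref{eq:growth} gives $\kappa_\Om(q_t;v)\ge c|v|t^{-1/2}$. In each case $p$
is strictly pseudoconvex by Lemma~\ref{lem:normal}(iv). The corollary follows
by applying (ii) at every boundary point.
\end{proof}

The next section also uses the following limits.

\begin{lem}\label{lem:asymptotics}
If $\eps(t)\to0$, then $t\|T\|\to0$, $ta\to\frac12$, and $tm\to1$. Moreover,
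$k_\Om(q_t,q_{Mt})\to\frac12\log M$ for each $M>1$.
\end{lem}

\begin{proof}
The first limit follows from \eqref{eq:T-bound}. By \eqref{eq:scalar},
$(m-2a)'=2a(m-2a)+o(t^{-2})$. Hence $|m-2a|'\ge-o(t^{-2})$ almost everywhere,
and integration from $t$ to $t_0$ gives $m-2a=o(1/t)$. Thus
$(1/a)'=m/a\to2$. Since $1/a\to0$, we get $ta\to\frac12$ and $tm\to1$.

Every limit $F$ in \eqref{eq:limits} now has $|F'(1)|=\frac12$. The equality
case of the Schwarz lemma gives $|F(M)|=(M-1)/(M+1)$. This is the lower bound
for the distance, and Lemma~\ref{lem:normal}(ii) gives the upper bound.
\end{proof}

\section{Biholomorphic realizations and examples}\label{sec:applications}

\subsection{Realizations with $C^2$ boundary}

Let $D\Subset\C^n$ be strictly pseudoconvex with $C^2$ boundary, and let $d_D$
be its boundary distance. We use the following published results.

First, $s_D\to1$ at $\partial D$ \cite[Theorem~1.3]{DGZ2}, and
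$K_D\asymp d_D^{-n-1}$ \cite[Theorem~3.5.1]{Hor}. Second, Balogh and Bonk
\cite{BB} prove that $(D,k_D)$ is Gromov hyperbolic. Their Proposition~1.2 and
Corollary~1.3 imply, for a fixed $z_0\in D$,
\begin{gather}
 \kappa_D(z;v)\asymp\frac{|v_\nu|}{d_D(z)}+\frac{|v|}{d_D(z)^{1/2}},\qquad
 k_D(z_0,z)=\frac12\log\frac1{d_D(z)}+O(1),\label{eq:BB1}\\
 \Bigl|\log\frac{d_D(z)}{d_D(z')}\Bigr|\le2k_D(z,z')+C,\qquad
 |z-z'|\le Ce^{k_D(z,z')}d_D(z)^{1/2}.\label{eq:BB2}
\end{gather}
In the first estimate $z$ is near $\partial D$, and $v_\nu$ is the complex
normal component of $v$ at the nearest boundary point. Third, $k_D-c_D$ is
bounded, where $c_D$ is the Carath\'eodory distance
\cite[Proposition~1]{Nik15}. Finally, if $U_\tau$ are the fibers of a
pseudoconvex domain in $\C_\tau\times\C^n$, then $\log K_{U_\tau}(z)$ is
plurisubharmonic in $(\tau,z)$ or identically $-\infty$
\cite[Theorem~1.1]{Ber}.

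\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $H:\Om\to D$ be biholomorphic, and let $\partial\Om$ be $C^2$ near $p$.
Since $H$ is proper, $\eps(t)\to0$. So all results of Section~\ref{sec:growth}
apply, and we keep their notation. Put $d(t)=d_D(H(q_t))$ and $J=\det dH$. We
will show that $d(t)\asymp t$ and $|J(q_t)|\asymp1$.

\proofstep{1}{The image of the normal}
Let $\delta$ be a constant in the four-point hyperbolicity condition for
$k_\Om$, and let $(\cdot|\cdot)$ denote the Gromov product. Fix a large $M$,
and put $x_j=q_{M^{-j}t_1}$. If $t_1$ is small, Lemma~\ref{lem:asymptotics}
gives
\[
 (x_{j-1}|x_{j+1})_{x_j}\le1,\qquad
 k_\Om(x_j,x_{j+1})\ge\tfrac12\log M-1>2+2\delta.
\]
The four-point condition gives $(x_0|x_{j+1})_{x_j}\le1+\delta$ by induction.
Hence $k_\Om(x_0,x_j)\ge j(\frac12\log M-3-2\delta)$. As $M$ is arbitrary,
\eqref{eq:BB1} and Lemma~\ref{lem:normal}(ii) yield
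\begin{equation}\label{eq:depth}
 ct\le d(t)\le t^{1-o(1)}.
\end{equation}
Apply \eqref{eq:BB2} at dyadic values of $t$ and sum. This shows that $H(q_t)$
tends to a point $p'\in\partial D$, with $|H(q_t)-p'|\le t^{1/2-o(1)}$. Since
$b\le\frac15$, \eqref{eq:BB2} also gives
\begin{equation}\label{eq:target-localization}
 H(\Sigma_t)\subset\BB(p',t^b)
\end{equation}
for small $t$.

Let $N'$ be the inward unit normal of $D$ at $p'$, and put $Y=(dH)^{-1}N'$.
This is a holomorphic vector field on $\Om$. By \eqref{eq:BB1},
$|Y(q_t)|_g\asymp1/d(t)$. By \eqref{eq:BB2} and Cauchy's estimates,
$d(t)|(f_t)_*Y|\le C$ on $\frac12\BB$.

\proofstep{2}{Two approximate symmetries}
We localize the kernel by the convexity argument of Berndtsson and Lempert
\cite{BL}. Fix $z\in G_t(\frac12\BB)$. The function
$\psi=\log\tanh c_\Om(z,\cdot)$ is negative and plurisubharmonic on the
pseudoconvex domain $\Om$. Berndtsson's theorem, applied to
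$\{\psi<\Rea\tau\}$, shows that $x\mapsto\log K_{\{\psi<x\}}(z)+2nx$ is convex.
This function is bounded above as $x\to-\infty$, because $\{\psi<x\}$ contains
a ball about $z$ of radius comparable to $e^x$. It is therefore nondecreasing.
Since $k_\Om-c_\Om$ is bounded, $\Sigma_t\supset\{\psi<-Ct^{2b}\}$. We conclude
that
\[
 K_{\Sigma_t}\le(1+Ct^{2b})K_\Om\qquad\text{on }G_t(\tfrac12\BB).
\]
By \eqref{eq:localization}, \eqref{eq:target-localization}, and
Lemma~\ref{lem:normal}(i), we may now apply Lemma~\ref{lem:invariance} twice
with $\eta=Ct^b$. We apply it to $(\Om,N,\Sigma_t)$ at scale $t$, and to
$(D,N',H(\Sigma_t))$ at scale $d(t)$ with the chart $f_t\circ H^{-1}$.

For a holomorphic field $Z$, set
\[
 \mu_Z=\frac{Z\log K+\dv Z}{n+1}.
\]
Up to the constant factor, this is the divergence of $Z$ for the invariant
volume form $K\,dV$, so it can be computed on $\Om$ or on $D$. It satisfies
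$\bar v\mu_Z=g(Z,v)$ and $\mu_{[X,Y]}=X\mu_Y-Y\mu_X$. By
Lemma~\ref{lem:invariance} and \eqref{eq:depth}, the functions $\Ima\mu_X$ and
$\Ima\mu_Y$ are $O(t^{b-1})$ in every $C^k(\frac1{16}\BB)$ norm of the chart
$f_t$. The fields $X$ and $Y$ are $O(1/t)$ in these norms. Now
$X\mu_Y=g(X,Y)+2iX\Ima\mu_Y$, and similarly with $X,Y$ exchanged. Hence the
field $Z=i[X,Y]$ satisfies, in the same norms,
\begin{equation}\label{eq:bracket-defect}
 \Ima\mu_Z=O(t^{b-2}).
\end{equation}

\proofstep{3}{The bracket is small}
We use an approximate form of the transport equation for the first jet of a
Killing field \cite{Kos}. Put $S=\nabla Z$, so that
$g(Sv_1,v_2)=\partial\bar\partial\mu_Z(v_1,\bar v_2)$. By
\eqref{eq:bracket-defect}, $S-S^*$ and its covariant derivative have $g$-norm
$O(t^{b-2})$ at $q_t$. This and the Ricci identity give
\[
 \nabla_XS=(\nabla_{\bar X}S)^*+O(t^{b-3}),\qquad
 g((\nabla_{\bar X}S)v_1,v_2)=-R(v_1,\bar v_2,Z,\bar X).
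\]
By \eqref{eq:ball-curvature} and Lemma~\ref{lem:chart},
$\|\nabla_{\bar X}S\|\le(2+o(1))a|Z|_g$. The covariant derivative along the ray
is $\nabla_X+\nabla_{\bar X}$, and it sends $Z$ to $SX$. Thus
$P=2|Z|_g+\|S\|$ satisfies
\[
 |P'|\le(2+o(1))aP+Ct^{b-3}\le\frac3{2t}P+Ct^{b-3}
\]
for almost every small $t$. Integrating $(t^{3/2}P)'\ge-Ct^{b-3/2}$ from $t$ to
a fixed scale gives
\begin{equation}\label{eq:bracket}
 |[X,Y]|_g+\|\nabla[X,Y]\|=O(t^{b-2})\qquad\text{at }q_t.
\end{equation}

\proofstep{4}{The two fields are aligned}
The ordinary derivative of $Y(q_t)$ is $[X,Y](q_t)$. In the moving frame, write
the coordinates of $Y$ as $\beta a\xi+Y^\perp$, with $\beta\in\C$ and
$Y^\perp\perp\xi$. Then \eqref{eq:bracket} gives
\[
 \beta'a\xi+(Y^\perp)'=-BY^\perp+O(t^{b-2}).
\]
By Lemma~\ref{lem:asymptotics}, the quadratic form of $B$ on the orthogonal
complement of $\xi$ is at most $2/(3t)$ for small $t$. Pairing with $Y^\perp$
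gives $(t^{2/3}|Y^\perp|)'\ge-Ct^{b-4/3}$ almost everywhere. As $b<\frac13$,
\[
 |Y^\perp|=O(t^{b-1}).
\]
Pairing with $\xi$ and using $\xi'=-w$ gives
$\beta'a=-2w^*Y^\perp+O(t^{b-2})=O(t^{b-2})$. So $\beta=\beta_0+O(t^b)$ for a
constant $\beta_0$. If $\beta_0=0$, then $1/d(t)\asymp|Y|_g=O(t^{b-1})$, which
contradicts \eqref{eq:depth}. Hence $\beta_0\ne0$ and $d(t)\asymp t$.

\proofstep{5}{The Jacobian}
The pluriharmonic functions $\log|\det dG_t|$ and $\log|\det d(H\circ G_t)|$
are bounded above on $\frac12\BB$, uniformly in $t$. At $0$ they are at least
$-C\log(1/t)$, by Lemma~\ref{lem:chart} and the upper bounds for the two
kernels. By Harnack's inequality their gradients at $0$ are $O(\log(1/t))$.
It follows that $\partial\log\det g$ and $\partial\log J$ have $g$-norm
$O(\log(1/t))$ at $q_t$.

In the affine coordinates of $\Om$, \eqref{eq:bracket} now gives
\[
 (\dv Y)'=\dv[X,Y]=\tr\nabla[X,Y]-[X,Y]\log\det g=O(t^{b/2-2}).
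\]
So $\dv Y=O(t^{b/2-1})$. Since $H_*Y$ is constant, $Y\log J=-\dv Y$. By Step~4,
\[
 \beta\,X\log J=Y\log J-Y^\perp\log J=O(t^{b/2-1}).
\]
Thus $\frac d{dt}\log J(q_t)$ is integrable at $0$, and $|J(q_t)|\asymp1$. We
conclude that
\[
 \det g(q_t)\asymp K_\Om(q_t)=|J(q_t)|^2K_D(H(q_t))\asymp t^{-n-1}.
\]
If $p$ were not strictly pseudoconvex, choose a Euclidean orthonormal basis
containing $N$ and the vector of Lemma~\ref{lem:normal}(iv). Hadamard's
inequality and Lemma~\ref{lem:normal}(ii) would give
$\det g(q_t)=o(t^{-n-1})$, a contradiction.
\end{proof}

\subsection{Examples and limits of the hypotheses}\label{subsec:examples}

We write $\mathcal S=\{(z,w)\in\C^{n-1}\times\C:\Rea w>|z|^2\}$ for the Siegel
model of the ball.

\begin{prop}[The order of the gap]\label{prop:egg}
For $0<\alpha\le1$ there is a bounded convex domain with $C^{2,\alpha}$
boundary and a Levi-degenerate point at which $\eps(t)$ is a constant smaller
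than $\alpha/10$.
\end{prop}

\begin{proof}
Take $\Om=\{|z_1|^{2+\alpha}+|z_2|^2+\dots+|z_n|^2<1\}$ and $p=(0,\dots,0,1)$.
Every disc automorphism in the variable $z_n$ lifts to an automorphism of
$\Om$ that preserves the $z_n$-axis. Hence $s_\Om(q_t)=s_\Om(0)$. On $[0,1]$ we
have $x^2-x^{2+\alpha}\le\alpha x^2\log(1/x)\le\alpha/(2e)$. Therefore
$\BB\subset\Om\subset(1+\alpha/(2e))^{1/2}\BB$, and
$1-s_\Om(0)\le\alpha/(4e)$.
\end{proof}

\begin{prop}[There is no purely local gap]\label{prop:no-local-gap}
For every $\delta>0$ there is a bounded pseudoconvex domain whose boundary is
a real hyperplane near a point $p$, and for which
$\limsup_{t\downarrow0}\eps(t)<\delta$.
\end{prop}

\begin{proof}
For $0<\theta<1$, let
\[
 \Om_\theta=\{(z,w):\Rea w>0,\ |w|<1,\ |z|^2<\cos(\theta\arg w)\}.
\]
Since $\cos(\theta\pi/2)>0$, this domain agrees with $\{\Rea w>0\}$ near $p=0$.
The map $(z,w)\mapsto((w/t)^{\theta/2}z,(w/t)^\theta)$ sends $q_t$ to $(0,1)$.
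It maps $\Om_\theta$ biholomorphically onto the convex domain
\[
 \mathcal S\cap\{|\arg w|<\theta\pi/2,\ |w|<t^{-\theta}\}.
\]
This domain contains any prescribed compact subset of $\mathcal S$ once
$\theta$ is close to one and $t$ is small. Compose with the Cayley map that
sends $(0,1)$ to $0$.
\end{proof}

The last example is a quantitative variant of the slowly flattening boundary
of Forn\ae ss and Wold \cite{FW}. It applies, for instance, to
$\omega(t)=1/(10+\log(1/t))$.

\begin{prop}[Sharpness of the Dini condition]\label{prop:dini}
Let $\omega:(0,1]\to(0,\frac1{10}]$ be $C^1$, with $\omega(0+)=0$,
$0\le t\omega'(t)\le\omega(t)/4$, and $\int_0^1\omega(t)\,dt/t=\infty$. There
is a bounded convex domain, with $C^2$ boundary near a point $p$, whose Levi
form vanishes at $p$ and for which $\eps(t)=O(\omega(t))$.
\end{prop}

\begin{proof}
Put $\beta(x)=\omega(x^2)$ and $\phi(x)=x\exp(-\int_x^1\beta(u)\,du/u)$. Then
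$\phi$ is increasing and convex, and both $\phi'(x)$ and $x\phi''(x)$ tend to
$0$ as $x\downarrow0$. Hence
\[
 \Om=\{(z,w):|z|<1,\ |w|<1,\ \Rea w>\phi(|z|^2)\}
\]
is convex, is $C^2$ near $p=0$, and has zero Levi form there.

For small $t$, define $x_t$ by $\phi(x_t)=t$. Since $\phi(x)\ge x^2$, we have
$x_t\le\sqrt t$, so $h:=\beta(x_t)\le\omega(t)$. The map
$(z,w)\mapsto(z/\sqrt{x_t},\,w/t+h)$ sends $q_t$ to $(0,1+h)$ and $\Om$ onto
\[
 \Om'=\{|z|^2<1/x_t,\ |w-h|<1/t,\ \Rea w>h+\psi(|z|^2)\},\qquad
 \psi(x)=\phi(x_tx)/t.
\]
The tangent line at $x=1$ gives $\psi(x)\ge x-h$, so $\Om'\subset\mathcal S$.
For $x\le1$ we have $\psi(x)\le x$. For $x\ge1$, the bound
$\beta(x_tu)\le h\sqrt u$, $u\ge1$, gives $\psi(x)\le xe^{2h\sqrt x}$. Hence
$h+\psi(x)\le x+Ch(1+x)^2$ for $x\le1/\omega(t)$.

Let $\mathcal C:\mathcal S\to\BB$ be a Cayley map with $\mathcal C(0,1+h)=0$.
Then
\[
 1-|\mathcal C(z,w)|^2=\frac{4(1+h)(\Rea w-|z|^2)}{|w+1+h|^2}.
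\]
Where this exceeds $M\omega(t)$, with $M\ge5$, we have
\[
 |z|^2\le|w|\le1/\omega(t)\le Ct^{-1/4},\qquad
 \Rea w-|z|^2>\tfrac M5\,\omega(t)(1+|z|^2)^2.
\]
For a large fixed $M$ and small $t$, all such points lie in $\Om'$. Therefore
$1-s_\Om(q_t)^2\le M\omega(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Z. M. Balogh and M. Bonk, \emph{Gromov hyperbolicity and the
Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv.
\textbf{75} (2000), 504--533.

\bibitem{BF} E. Bedford and J. E. Forn\ae ss, \emph{Complex manifolds in
pseudoconvex boundaries}, Duke Math. J. \textbf{48} (1981), 279--288.

\bibitem{Bell} S. Bell, \emph{Smooth bounded strictly and weakly pseudoconvex
domains cannot be biholomorphic}, Bull. Amer. Math. Soc. \textbf{4} (1981),
119--120.

\bibitem{Ber} B. Berndtsson, \emph{Subharmonicity properties of the Bergman
kernel and some other functions associated to pseudoconvex domains}, Ann.
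Inst. Fourier \textbf{56} (2006), 1633--1662.

\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the
Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan
\textbf{68} (2016), 1461--1472.

\bibitem{DGZ1} F. Deng, Q. Guan, and L. Zhang, \emph{Some properties of
squeezing functions on bounded domains}, Pacific J. Math. \textbf{257} (2012),
319--341.

\bibitem{DGZ2} F. Deng, Q. Guan, and L. Zhang, \emph{Properties of squeezing
functions and global transformations of bounded domains}, Trans. Amer. Math.
Soc. \textbf{368} (2016), 2679--2696.

\bibitem{DFW} K. Diederich, J. E. Forn\ae ss, and E. F. Wold, \emph{Exposing
points on the boundary of a strictly pseudoconvex or a locally convexifiable
domain of finite 1-type}, J. Geom. Anal. \textbf{24} (2014), 2124--2134.

\bibitem{FW} J. E. Forn\ae ss and E. F. Wold, \emph{A non-strictly
pseudoconvex domain for which the squeezing function tends to 1 towards the
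boundary}, Pacific J. Math. \textbf{297} (2018), 79--86.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for
the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{JK} S. Joo and K.-T. Kim, \emph{On boundary points at which the
squeezing function tends to one}, J. Geom. Anal. \textbf{28} (2018),
2456--2465.

\bibitem{Kos} B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal
motions of a Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{80} (1955),
528--542.

\bibitem{LPW} J. Liu, X. Pu, and L. Wang, \emph{Asymptotic characterizations
of strong pseudoconvexity on pseudoconvex domains of finite type in $\C^2$},
arXiv:2401.01170.

\bibitem{Nik15} N. Nikolov, \emph{Comparison of invariant functions on
strongly pseudoconvex domains}, J. Math. Anal. Appl. \textbf{421} (2015),
180--185.

\bibitem{Nik18} N. Nikolov, \emph{Behavior of the squeezing function near
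h-extendible boundary points}, Proc. Amer. Math. Soc. \textbf{146} (2018),
3455--3457.

\bibitem{NT} N. Nikolov and M. Trybu\l a, \emph{Estimates for the squeezing
function near strictly pseudoconvex boundary points with applications},
arXiv:1808.07892.

\bibitem{Qin} X. Qin, \emph{Normal limits of the squeezing function and strict
pseudoconvexity}, arXiv:2611.16703.

\bibitem{RS} R. Remmert and K. Stein, \emph{Eigentliche holomorphe
Abbildungen}, Math. Z. \textbf{73} (1960), 159--189.

\bibitem{Zgap} A. Zimmer, \emph{A gap theorem for the complex geometry of
convex domains}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7489--7509.

\bibitem{Zim} A. Zimmer, \emph{Characterizing strong pseudoconvexity,
obstructions to biholomorphisms, and Lyapunov exponents}, Math. Ann.
\textbf{374} (2019), 1811--1844.

\end{thebibliography}

\end{document}
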